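\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,cite}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}

\title[A short proof of homogenization for a mean field game]
{A short proof of homogenization for a mean field game system with small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give an elementary proof of the theorem of Cesaroni, Dirr and Marchi on the homogenization of a mean field game (MFG) system with small noise, local coupling and affine-constant data. The second derivative test shows that the value function is within $O(\e)$ of an affine function at each time. Two integrations by parts then trap the homogenization error between two integrals of the coupling. The argument needs no conserved energy and no estimate of gradients, and it gives uniform convergence of the value function, with a rate.

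\section{Introduction}
We consider the limit as $\e\to0$ of the mean field game system
\begin{equation}\label{system}\begin{cases}
-u_t^\e-\e\Delta u^\e +\frac{1}{2}|\nabla u^\e|^2=V\left(\frac{x}{\e}, m^\e \right), & x\in \R^n,\ t\in (0,T)\\
m^\e_t-\e \Delta m^\e-{\rm div}(m^\e\nabla u^\e)=0,& x\in \R^n,\ t\in (0,T)
\end{cases}\end{equation}
where the potential $V$ is bounded, periodic in its first variable and increasing in the second. The data are
\begin{equation}\label{data}
u^\e(x,T)=P\cdot x,\qquad m^\e(x,0)\equiv1,\qquad P\in\R^n.
\end{equation}

Systems of this type go back to Lasry and Lions \cite{ll} and to Huang, Malham\'e and Caines \cite{hmc}. The homogenization of \eqref{system} was studied by Cesaroni, Dirr and Marchi \cite{cdm}, who identified a first order effective system. Their convergence result \cite[Thm 7.2]{cdm} says that, for the data \eqref{data}, $(u^\e,m^\e)$ tends to an explicit solution $(u^0,m^0)$ of the effective system. The convergence is strong in $L^2_{\rm loc}$ for $u^\e$ and weak in $L^1_{\rm loc}$ for $m^\e$.

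The obstacle is that the data do not contain the correctors, so the Lasry--Lions duality argument leaves a boundary term at $t=0$, where $u^\e$ is unknown. The proof in \cite{cdm} adapts the long time analysis of Cardaliaguet, Lasry, Lions and Porretta \cite{cllp}. A conserved energy bounds $\nabla u^\e(\cdot,0)$ in $L^2$, and hence the boundary term. Duality then gives $L^2$ convergence of the corrected gradients, which allows one to pass to the limit in the averaged Hamilton--Jacobi equation and to conclude by the Poincar\'e inequality.

Let us recall the closest later results. Lions and Souganidis \cite{ls} treat more general Hamiltonians. For local couplings they assume well-prepared data and a smooth effective solution; their introduction also states locally uniform convergence of $u^\e$ for the data \eqref{data}. After rescaling, our problem is one of long time behaviour, for which exponential turnpike estimates were proved by Porretta \cite{p}, using the Riccati feedback of the linearized system, and by Cirant and Porretta \cite{cp}, using gradient bounds uniform in time. For quadratic Hamiltonians, the bounds in \cite{cp} start from an oscillation estimate, obtained by the adjoint method and an iteration in time, and continue with parabolic regularity.

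The aim of this note is a proof of \cite[Thm 7.2]{cdm} which uses only calculus. It rests on two observations. First, the error $w=u^\e-u^0$ oscillates in space by at most $n\|V\|_\infty\e/4$, as one sees by comparing its increments with a parabola. Second, this bound is already enough. If $m$ is the density in the cell problem and $F=V(\frac x\e,m^\e)-V(\frac x\e,m(\frac x\e))$, then at every point $(x_0,t)$
\[
w(x_0,t)-C\e\le\int_t^T\!\!\int_{\T^n}F\,m\Big(\frac x\e\Big)\le\int_t^T\!\!\int_{\T^n}F\,m^\e\le w(x_0,t)+C\e .
\]
The two integrals are therefore close to each other, which gives the convergence of $m^\e$. Then $F$ is small in $L^1$, and the same chain gives the uniform convergence of $u^\e$.

Both tools are classical. The first is the two-point maximum principle of Kruzhkov \cite{k}, developed in \cite{il,ac,pp} and applied to the long time behaviour of MFG with fractional diffusion in \cite{ejp}. The second is the duality argument of \cite{ll}, with its two halves kept apart and its gradient terms discarded. As mentioned above, oscillation bounds appear in this setting in \cite{cp}. Our contribution is the direct route from these tools to the theorem. It dispenses with the conserved energy, the convergence of gradients, the Poincar\'e inequality, the positive lower bound on $m$ and parabolic estimates uniform in $\e$.

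Section \ref{sect:assumpt} contains the assumptions and Section \ref{sect:cell} the definition of the limit. The theorem is stated and proved in Section \ref{sect:conv}, which ends with a supplement on the optimal rate.

\section{Standing assumptions}\label{sect:assumpt}
We work under the hypotheses of \cite{cdm}. We write $\T^n=\R^n/\Z^n$, fix $P\in\R^n$ and $T>0$, and take $\e=1/k$ with $k$ a positive integer. Thus $\e\Z^n$-periodic functions are functions on $\T^n$.

\smallskip\noindent
{\bf Assumptions on the potential.} The function $V:\T^n\times\R\to\R$
\begin{itemize}
\item is $C^1$ and bounded; after adding a constant, $0\le V\le M$ with $M>0$;
\item is increasing in the following sense: for each compact interval $K$ there is $\gamma_K>0$ with
\begin{equation}\label{incr}
V(y,a)-V(y,b)\ge\gamma_K(a-b)\qquad\text{for } y\in\T^n,\ a,b\in K,\ a\ge b.
\end{equation}
\end{itemize}

\smallskip\noindent
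{\bf Notion of solution.} By $(u^\e,m^\e)$ we denote a classical solution of \eqref{system}--\eqref{data} on $\R^n\times[0,T]$ such that $u^\e-P\cdot x$ and $m^\e$ are $\e\Z^n$-periodic in $x$. The Fokker--Planck equation preserves sign and mass, so $m^\e(\cdot,t)$ is a probability density on $\T^n$ for every $t$.

\section{Cell problem and effective system}\label{sect:cell}
By definition, the effective Hamiltonian $\bar H(P,\alpha)$, $\alpha\ge0$, is the constant for which the system
\begin{equation}\label{cell}\begin{cases}
-\Delta u+\frac12|\nabla u+P|^2-V(y,\alpha m)=\bar H(P,\alpha), & y\in\T^n\\
-\Delta m-{\rm div}\big(m(\nabla u+P)\big)=0, & y\in\T^n\\
\int_{\T^n}u=0,\qquad \int_{\T^n}m=1,\qquad m\ge0
\end{cases}\end{equation}
has a solution $u\in C^2(\T^n)$, $m\in H^1(\T^n)\cap C(\T^n)$, the second equation being understood weakly. The effective drift is $\bar b(P,\alpha)=\int_{\T^n}(\nabla u+P)m$. From now on $(u,m)$ solves \eqref{cell} with $\alpha=1$. The pair
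\begin{equation}\label{limit}
u^0(x,t)=P\cdot x+(t-T)\bar H(P,1),\qquad m^0\equiv1
\end{equation}
takes the data \eqref{data} and solves the effective system
\[
-u^0_t+\bar H(\nabla u^0,m^0)=0,\qquad m^0_t-{\rm div}\big(m^0\,\bar b(\nabla u^0,m^0)\big)=0 .
\]
The well-posedness of \eqref{system}--\eqref{data} and of \eqref{cell} is standard (see \cite{ll,cllp,cdm}). It serves only to name the objects in the theorem: the proof applies to any solutions and imports no estimate from these papers.

\section{Convergence for affine-constant data}\label{sect:conv}
Items i) and ii) below form the statement of \cite[Thm 7.2]{cdm}. The proof is given in Section \ref{sect:proof}, after two lemmas.

\begin{theorem}\label{thm:conv}
There is a constant $C$, independent of $\e$, such that
\begin{equation}\label{rate}
\|u^\e-u^0\|_{L^\infty(\R^n\times[0,T])}+\|m^\e-m(\cdot/\e)\|_{L^1(\T^n\times[0,T])}\le C\sqrt\e .
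\end{equation}
In particular, for every compact $Q\subset\R^n$, as $\e\to0$,
\begin{itemize}
\item[i)] $u^\e\to u^0$ in $L^2(Q\times[0,T])$,
\item[ii)] $m^\e\to m^0$ weakly in $L^1(Q\times[0,T])$.
\end{itemize}
\end{theorem}

\subsection{A priori estimates}
The error $w=u^\e-u^0$ is $\e\Z^n$-periodic in $x$ and satisfies
\begin{equation}\label{eqw}
-w_t-\e\Delta w+\tfrac12|\nabla w+P|^2=\bar H(P,1)+V\left(\tfrac x\e,m^\e\right),\qquad w(\cdot,T)=0 .
\end{equation}

\begin{lemma}\label{lem:osc}
For all $x,x'\in\R^n$ and $t\in[0,T]$ we have $|w(x,t)-w(x',t)|\le nM\e/4$.
\end{lemma}
\begin{proof}
Fix a coordinate vector $e_i$. We claim that the function
\[
\Psi(x,r,t)=w(x+re_i,t)-w(x-re_i,t)-\frac M\e\,r(\e-r)
\]
is nonpositive on $\T^n\times[0,\e]\times[0,T]$. This holds for $t=T$, for $r=0$ and, by periodicity, for $r=\e$. So a positive maximum would be attained at a point $(x,r,t)$ with $0<r<\e$ and $t<T$. Write $[f]=f(x+re_i,t)-f(x-re_i,t)$. At that point
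\[
[w_t]=\Psi_t\le0,\qquad [\nabla w]=\nabla_x\Psi=0,\qquad
[\Delta w]+\frac{2M}\e=\Psi_{rr}+\sum_{j\ne i}\Psi_{x_jx_j}\le0 .
\]
We take the difference of \eqref{eqw} at the two points $(x\pm re_i,t)$. The Hamiltonians cancel, and we reach the contradiction
\[
2M\le-[w_t]-\e[\Delta w]=\left[V\left(\tfrac\cdot\e,m^\e\right)\right]\le M .
\]
By the claim and periodicity, changing one coordinate of $x$ changes $w(x,t)$ by at most $M\e/4$. It remains to change the $n$ coordinates one at a time.
\end{proof}

By \eqref{cell}, the pair
\[
\bar u^\e(x,t)=u^0(x,t)+\e u\left(\tfrac x\e\right),\qquad \bar m^\e(x)=m\left(\tfrac x\e\right)
\]
is an exact solution of \eqref{system}, and $\bar m^\e$ is a probability density on $\T^n$. We set
\[
v=u^\e-\bar u^\e=w-\e u\left(\tfrac x\e\right),\qquad F=V\left(\tfrac x\e,m^\e\right)-V\left(\tfrac x\e,\bar m^\e\right),\qquad d=|m^\e-\bar m^\e| .
\]
Since $V$ is increasing, $F\,(m^\e-\bar m^\e)=|F|\,d\ge0$.

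\begin{lemma}\label{lem:chain}
Let $C_0=nM/4+2\|u\|_\infty$. For all $x_0\in\R^n$ and $t\in[0,T]$,
\begin{equation}\label{chain}
w(x_0,t)-C_0\e\le\int_t^T\!\!\int_{\T^n}F\,\bar m^\e\le\int_t^T\!\!\int_{\T^n}F\,m^\e\le w(x_0,t)+C_0\e .
\end{equation}
\end{lemma}
\begin{proof}
The two Hamilton--Jacobi equations give $F=-v_t-\e\Delta v+\frac12|\nabla u^\e|^2-\frac12|\nabla\bar u^\e|^2$. Hence, by convexity,
\begin{equation}\label{convex}
-v_t-\e\Delta v+\nabla\bar u^\e\cdot\nabla v\ \le\ F\ \le\ -v_t-\e\Delta v+\nabla u^\e\cdot\nabla v .
\end{equation}
Integrating by parts and using the Fokker--Planck equation, we find
\begin{equation}\label{dual}
\int_{\T^n}(-v_t-\e\Delta v+\nabla u^\e\cdot\nabla v)\,m^\e=-\frac{\rm d}{{\rm d}t}\int_{\T^n}v\,m^\e ,
\end{equation}
and the same holds with $(\bar u^\e,\bar m^\e)$ in place of $(u^\e,m^\e)$. We multiply the first inequality in \eqref{convex} by $\bar m^\e$, the second by $m^\e$, and integrate over $\T^n\times(t,T)$. Since $F\bar m^\e\le Fm^\e$, we obtain
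\[
\int_{\T^n}\big(v(t)\bar m^\e-v(T)\bar m^\e\big)\le\int_t^T\!\!\int_{\T^n}F\,\bar m^\e\le\int_t^T\!\!\int_{\T^n}F\,m^\e\le\int_{\T^n}\big(v(t)m^\e(t)-v(T)m^\e(T)\big).
\]
Now $|v(\cdot,T)|\le\e\|u\|_\infty$, and $|v(\cdot,t)-w(x_0,t)|\le nM\e/4+\e\|u\|_\infty$ by Lemma \ref{lem:osc}. As $\bar m^\e$, $m^\e(t)$ and $m^\e(T)$ are probability densities, the first and the last member both lie within $C_0\e$ of $w(x_0,t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}\label{sect:proof}
The chain \eqref{chain} says that its two integrals are within $2C_0\e$ of each other, and that the first is within $C_0\e$ of $w(x_0,t)$. Therefore
\begin{equation}\label{two}
\int_0^T\!\!\int_{\T^n}|F|\,d\le2C_0\e,\qquad\qquad \|w\|_\infty\le C_0\e+\|m\|_\infty\int_0^T\!\!\int_{\T^n}|F| .
\end{equation}
Let $K=[0,\|m\|_\infty+1]$, $\gamma=\gamma_K$ and $L=M+\max_{\T^n\times K}|V_m|$. Then
\begin{equation}\label{Fd}
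\gamma\min\{d,1\}\le|F|\le L\,d .
\end{equation}
Indeed, if $d\le1$, both densities lie in $K$, and we use \eqref{incr} and the mean value theorem. If $d>1$, then $|F|\le M\le Ld$, and the lower bound follows by monotonicity from the case $d=1$.

Where $d>\sqrt\e$, \eqref{Fd} gives $|F|\ge\gamma\sqrt\e$. So $d\le\sqrt\e+|F|\,d/(\gamma\sqrt\e)$ everywhere, and the first estimate in \eqref{two} yields
\[
\int_0^T\!\!\int_{\T^n}d\le\Big(T+\frac{2C_0}\gamma\Big)\sqrt\e .
\]
Since $|F|\le Ld$, the second estimate in \eqref{two} now gives $\|w\|_\infty\le C\sqrt\e$. This proves \eqref{rate}, and hence i).

Finally, $Q$ is covered by finitely many unit cubes, so $m^\e-m(\cdot/\e)\to0$ in $L^1(Q\times[0,T])$. By the Riemann--Lebesgue lemma for periodic functions, $m(\cdot/\e)$ converges weakly in this space to $\int_{\T^n}m=1$. This proves ii). \qed

\subsection{Final remark on the optimal rate}
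The proof of the theorem is complete, and what follows is a supplement. If we keep the gradient terms discarded in \eqref{convex}, we obtain the sharp rate. We use a differential inequality of the kind that underlies the exponential estimates of \cite{cllp}, and integrate it as in \L ojasiewicz's bound on the length of gradient trajectories. Only here do we need the Poincar\'e inequality and the fact that $\min m>0$, which follows from Harnack's inequality for the second equation in \eqref{cell}.

\begin{proposition}
Estimate \eqref{rate} holds with $C\e$ in place of $C\sqrt\e$, with $C$ independent of $\e$ and $T$. This order cannot be improved unless $u\equiv0$.
\end{proposition}
\begin{proof}
Let $z=\e^{-1}\big(v-\int_{\T^n}v\big)$ and
\[
\Theta(t)=\frac1\e\int_{\T^n}v\,(\bar m^\e-m^\e)=\int_{\T^n}z\,(\bar m^\e-m^\e).
\]
Lemma \ref{lem:osc} gives $|z|\le C_0$, so $|\Theta|\le2C_0$. The gap in each inequality of \eqref{convex} equals $\frac12|\nabla v|^2$. Hence, by \eqref{dual},
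\[
\e\,\Theta'=D:=\int_{\T^n}\Big(\frac{m^\e+\bar m^\e}2|\nabla v|^2+|F|\,d\Big)\ge0 .
\]
Distinguishing the cases $d\le1$ and $d>1$, we see that $|z|\,d\le z^2+(1+C_0)\,d\min\{d,1\}$. The Poincar\'e inequality for $\e\Z^n$-periodic functions gives $\int_{\T^n}z^2\le\int_{\T^n}|\nabla v|^2\le 2D/\min m$. With \eqref{Fd} we deduce $|\Theta|\le C_1D$, where $C_1$ depends neither on $\e$ nor on $T$.

Thus $\sqrt D\le\e\sqrt{C_1}\,|\Theta|^{-1/2}\,\Theta'$ wherever $\Theta\ne0$. Since $\Theta$ is monotone, its zero set is an interval, possibly empty, and $D=0$ in its interior. Therefore
\[
\int_0^T\sqrt D\le\e\sqrt{C_1}\int_{-2C_0}^{2C_0}\frac{{\rm d}\theta}{\sqrt{|\theta|}},\qquad \int_0^TD\le4C_0\e .
\]
By \eqref{Fd} and the Cauchy--Schwarz inequality on $\{d\le1\}$, we have $\int_{\T^n}d\le\sqrt{D/\gamma}+D/\gamma$. So $\int_0^T\!\int_{\T^n}d\le C\e$, and $\|w\|_\infty\le C\e$ follows from \eqref{two} and \eqref{Fd}.

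For the last assertion, note that $\e^{-1}\big(w-\int_{\T^n}w\big)=u(\cdot/\e)+z$, while $\int_0^T\!\int_{\T^n}z^2\le C\e$. Taking norms in $L^2(\T^n\times[0,T])$, we get $\liminf_{\e\to0}\e^{-1}\|w\|_\infty\ge\|u\|_{L^2(\T^n)}$.
\end{proof}

\end{document}
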